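# A short computer-free proof that biplanar graphs with independence number two are 9-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szeider recently proved that every biplanar graph with independence number at most 2 is 9-colorable. His proof enumerates 3275 graphs by computer and refutes each with a SAT solver. We give a short proof that can be checked by hand. The main new ingredient is a contraction argument that limits how vertices can attach to one of two disjoint 8-cliques. The rest is counting, mainly of edges in triangle-free subgraphs.

## 1. Introduction

A graph is *biplanar* if it is the union of two planar graphs on the same vertex set. Ringel's Earth–Moon problem [10] asks for the largest chromatic number of a biplanar graph. Euler's formula gives the upper bound 12. The lower bound 9 comes from Sulanke's graph, the join of $C_5$ and $K_6$, which has independence number 2 (see [5]).

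Gethner and Sulanke [5, Open Problem 1(a)] asked for a biplanar graph on 19 vertices with independence number 2. Such a graph would need 10 colors. Kirchweger, Scheucher and Szeider [7] excluded one candidate, a clique blow-up of $C_5$, by a SAT computation. Trivedi [12] showed that all biplanar clique blow-ups of $C_5$ are 9-colorable. Szeider [11] then settled the question.

**Theorem (Szeider).** *Every biplanar graph with independence number at most 2 is 9-colorable. In particular, it has at most 18 vertices.*

To our knowledge, the proof in [11] is the only previous one. It enumerates 3271 candidates on 19 vertices and four on 18 vertices, and uses a SAT solver to show that none is the complement of a union of two triangulations. The computation is verified in Lean. Producing and checking the refutations takes 74 CPU-hours, and the certificates occupied 754 GB when stored.

**What is new.** We prove the full theorem with no computer and no enumeration of graphs. No result of [11] is assumed. Beyond textbook facts, we use only that $K_9$ is not biplanar, which [11] also uses. The computations are replaced by the following arguments.

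- If there are two disjoint 8-cliques, contracting paths separately in the two planar layers restricts how other vertices attach to them (Section 3).
- On 19 vertices, this restriction forces a triangle-free subgraph with more edges than Euler's formula allows. If there are no two disjoint 8-cliques, a 5-cycle in the complement yields such a subgraph (Section 4).
- A 5-cycle also settles the one case on 18 vertices that is needed (Section 5).

**Borrowed ideas.** The matching reduction to these two orders and the initial edge bounds are from [11]. Section 6 reproves the reduction, with one inequality in place of the 13-case table in [11]. Counting the edges of a triangle-free subgraph was applied to clique blow-ups of cycles in [12], as reported in [11]. Counting neighbors on a short odd cycle is a classical method for dense triangle-free graphs [1]. Working with two disjoint maximum independent sets of such a graph was suggested by the work of Łuczak, Polcyn and Reiher [9].

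## 2. Tools and notation

Graphs are finite and simple. We write $e(\cdot)$ for the number of edges and $\nu(\cdot)$ for the matching number. We use Hall's marriage theorem, the Ramsey number $R(3,3)=6$, and the following facts.

- **(F1)** A biplanar graph on $n\ge3$ vertices has at most $6n-12$ edges, and at most $4n-8$ if it is triangle-free. This is Euler's formula applied to each layer.
- **(F2)** $K_{3,3}$ is not planar. Planarity is preserved by taking minors, by adding an edge between two components, and by gluing two planar graphs along a vertex or an edge.
- **(F3)** $K_9$ is not biplanar [2, 13]. A short proof is in [3].
- **(F4)** Gallai's lemma ([4]; see [8]): if $F$ is connected and $\nu(F-v)=\nu(F)$ for every vertex $v$, then $|V(F)|=2\nu(F)+1$.

Throughout, $G$ is a biplanar graph on $n$ vertices with independence number at most 2, and $H$ is its complement. Thus $H$ is triangle-free. We color each edge of $G$ either red or blue so that the red graph and the blue graph are both planar.

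**A *clique* always means a clique of $G$, while $N(v)$ and $d(v)$ always denote the neighborhood and degree in $H$.**

Every $N(v)$ is a clique, and the ends of an $H$-edge have disjoint neighborhoods. By (F3), cliques have at most 8 vertices, so $d(v)\le 8$.

**Rings.** A *ring* is a cyclic sequence of five disjoint vertex sets. Its *edges* are the edges of $G$ that join consecutive sets. They form a triangle-free biplanar graph, so
$$\text{every ring has at most } 4n-8 \text{ edges.}\tag{1}$$

**Pentagons.** A *pentagon* is a 5-cycle $v_0v_1v_2v_3v_4$ of $H$, with indices modulo 5. Given a pentagon, put
$$V_i=N(v_{i-1})\cap N(v_{i+1}),\qquad n_i=|V_i|.$$
No vertex is $H$-adjacent to two consecutive $v_i$. Hence every vertex has at most two $H$-neighbors on the pentagon, and the sets $V_i$ partition the vertices that have exactly two. Each $V_{i-1}\cup V_{i+1}$ lies in $N(v_i)$ and so is a clique. This has two consequences.

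- In the *ring of the pentagon*, $(V_0,V_2,V_4,V_1,V_3)$, consecutive sets are completely joined in $G$. This ring has $\sum_i n_in_{i+2}$ edges.
- Every $H$-edge inside $\bigcup_i V_i$ joins some $V_i$ to $V_{i+1}$.

## 3. Attaching vertices to an 8-clique

**Lemma 1.** *Let $A$ be an 8-clique and let $xy$ be an edge of $H-A$. Then $G-A$ cannot contain both a red and a blue path from $x$ to $y$.*

*Proof.* Suppose it does. In the red graph, contract the red path to a vertex $z$ and delete all vertices outside $A\cup\{z\}$. Do the same in the blue graph, using the blue path. This gives two planar graphs on $A\cup\{z\}$.

Since $H$ is triangle-free, every $a\in A$ is $G$-adjacent to $x$ or $y$. So $az$ is an edge of one of the two planar graphs. Their union is therefore $K_9$, contrary to (F3). ∎

**Lemma 2.** *Let $A$ and $B$ be disjoint 8-cliques, and let $x,y\notin A\cup B$.*

*(a) $|N(x)\cap B|\ge2$.*

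*(b) If $xy\in E(G)$, then $|(N(x)\cup N(y))\cap B|\ge4$.*

*Proof.* (a) The set $N(x)\cap B$ is nonempty by (F3). Suppose it is $\{b\}$. By Lemma 1, in one of the two colors $x$ and $b$ lie in different components of $G[B\cup\{x\}]$. Adding the edge $xb$ in that color gives a biplanar $K_9$, a contradiction.

(b) Suppose not. Then some set $K\subseteq B$ of five vertices is completely joined to $x$ and $y$ in $G$. We work inside the 10-vertex graph $J=G[B\cup\{x,y\}]$. Each vertex of $K$ is adjacent in $J$ to all other vertices.

*Step 1: in each color, $J$ has a component with at least 8 vertices.* If all components in one color have at most 7 vertices, then some union of them has between 3 and 7 vertices. This splits $V(J)$ into two parts of size at least 3, with all edges between them in the other color. One part contains three vertices of $K$. Together with any three vertices of the other part, they give a monochromatic $K_{3,3}$, which is impossible.

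*Step 2: the exceptional vertices.* Let $X$ be the set of vertices of $J$ outside the large blue component, and $Y$ the set outside the large red component. Then $|X|,|Y|\le2$. Every edge of $J$ leaving $X$ is red, and every edge of $J$ leaving $Y$ is blue.

A vertex of $X\cap Y$ would have all its $J$-neighbors in $X\cup Y$, but $J$ has minimum degree at least 5. So $X\cap Y=\emptyset$. No edge of $J$ joins $X$ to $Y$, since it would have both colors. Hence every clique contained in $X\cup Y$ lies in $X$ or in $Y$.

No blue edge leaves $X$, so (F2) allows the following operation.

> (∗) Let $Q\subseteq V(J)\setminus X$ be a single vertex or the two ends of a blue edge. Then we can add blue edges to make $X\cup Q$ complete, and the blue graph on $V(J)$ stays planar.

Indeed, this glues a complete graph on at most four vertices to the blue graph of $J-X$ along $Q$.

*Step 3: we may assume $X=\{x,y\}$.* Suppose $x\notin X\cup Y$. By Lemma 1, the clique $N(x)\cap B$ lies in $X\cup Y$. Exchanging the colors if necessary, we may assume it lies in $X$. Then (∗) with $Q=\{x\}$ turns $B\cup\{x\}$ into a biplanar $K_9$, a contradiction.

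Thus $x\in X\cup Y$, and likewise $y\in X\cup Y$. Since $\{x,y\}$ is a clique, we may assume by symmetry of the colors that $X=\{x,y\}$. All edges from $\{x,y\}$ to $K$ are then red.

*Step 4: the triangle $T=B\setminus K$.* If $T$ contains a blue edge, with ends $Q$, then (∗) turns $K\cup Q\cup\{x,y\}$ into a biplanar $K_9$. So $T$ is a red triangle.

If three vertices of $K$ each have a red edge to $T$, then contracting $T$ gives a red $K_{3,3}$ with $x$, $y$ and the contracted vertex on one side. Otherwise three vertices of $K$ have only blue edges to $T$, which gives a blue $K_{3,3}$. Both contradict (F2). ∎

## 4. Nineteen vertices

**Proposition 3.** *$G$ cannot have exactly 19 vertices.*

*Proof.* Suppose $n=19$. By (F1),
$$e(H)\ge\binom{19}{2}-102=69.$$
We find a ring with at least 69 edges, whereas (1) allows only 68.

### Case 1: there are two disjoint 8-cliques $A$ and $B$

Let $R$ be the set of the other three vertices, and let $h\le2$ be the number of $H$-edges inside $R$. For $v\in A\cup B$ put $\rho(v)=|N(v)\cap R|$. We use the following notation.

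- $A_1$ and $B_1$ are the sets of vertices with $\rho\ge1$ in $A$ and in $B$. Their sizes are $p$ and $q$, respectively.
- $s$ and $t$ are the numbers of vertices with $\rho=3$ in $A$ and in $B$, respectively.
- $m$ is the number of $G$-edges between $A_1$ and $B_1$.

Counting the edges of $H$ gives
$$69\le e(H)\le 64-m+\sum_{v\in A\cup B}\rho(v)+h.\tag{2}$$

Let $a\in A_1$. The set $N(a)\cap R$ is a clique, and for each $r$ in it, $a$ is $G$-adjacent to all of $N(r)\cap B$. If $\rho(a)\le2$, Lemma 2 therefore gives $a$ at least $2\rho(a)$ $G$-neighbors in $B_1$. If $\rho(a)=3$, then $a$ is $G$-adjacent to all $q$ vertices of $B_1$. The same holds with $A$ and $B$ exchanged, so
$$m\ge 2\sum_{a\in A}\rho(a)-s(6-q),\qquad m\ge 2\sum_{b\in B}\rho(b)-t(6-p).$$
Adding these inequalities and using (2), we obtain
$$s(6-q)+t(6-p)\ge 10-2h.\tag{3}$$

The right side is positive, so some vertex has $\rho=3$. Hence $R$ is a clique and $h=0$. Lemma 2(b) now gives $p,q\ge4$. The $s$ vertices of $A$ with $\rho=3$ form a clique together with $B_1$, so $s\le8-q$. Likewise $t\le8-p$.

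By (3) and symmetry, we may assume $s(6-q)\ge5$. This forces $q=4$ and $s\in\{3,4\}$. Then $t(6-p)\ge10-2s\ge2$, so $p\in\{4,5\}$. If $p=5$, then $t\le3$ and hence $s=4$. In either case $s\ge p-1$, and therefore
$$m\ge4s+2(p-s)\ge4p-2.$$

Consider the ring $(R,\ A\setminus A_1,\ A_1,\ B_1,\ B\setminus B_1)$. Consecutive sets are completely joined in $G$, except possibly $A_1$ and $B_1$. So the number of its edges is at least
$$3(8-p)+(8-p)p+(4p-2)+4\cdot4+4\cdot3.$$
This equals 70 for both $p=4$ and $p=5$, contrary to (1).

### Case 2: there are no two disjoint 8-cliques

*Finding a pentagon.* Let $S=\{v:d(v)=8\}$, $D=\{v:d(v)\le6\}$ and $k=|S|$. From $138\le 2e(H)\le 7\cdot19+k-|D|$ we get
$$|D|\le k-5.$$
The neighborhoods of two $H$-adjacent vertices of $S$ would be disjoint 8-cliques. So $S$ is a clique, and $5\le k\le8$. Split the vertices with $d(v)=7$ into the set $I$ of those with an $H$-neighbor in $S$ and the set $O$ of those without one.

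Suppose $I$ is a clique. Then $|I|\le 8$, so
$$|O|\ge19-k-(k-5)-8=2(8-k).$$
Since $H$ is triangle-free and $8-k\le3$, the set $O$ contains a clique $O'$ of size $8-k$. (For size 3 this is $R(3,3)=6$, and the smaller sizes are immediate.) For any $v\in S$, the sets $S\cup O'$ and $N(v)$ are then disjoint 8-cliques, a contradiction.

So $I$ contains an $H$-edge $yy'$. Choose $v\in S\cap N(y)$ and $v'\in S\cap N(y')$. The 8-sets $N(v)$ and $N(v')$ both avoid $S$, so they share at least $16-(19-k)=k-3>|D|$ vertices. Some common $H$-neighbor $z$ therefore has $d(z)=7$. The vertices $z,v,y,y',v'$ are distinct because $H$ is triangle-free. In this order they form a pentagon with degrees $7,8,7,7,8$.

*Counting its ring.* The degrees sum to $37=2\cdot19-1$. So one vertex $w$ has exactly one $H$-neighbor on the pentagon, and the other 18 vertices have two. Label the pentagon $v_0,\dots,v_4$ so that $w\in N(v_0)$. Then
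$$n_4+n_1=d(v_0)-1,\qquad n_{i-1}+n_{i+1}=d(v_i)\quad(i\ne0).$$
These five equations determine the $n_i$. Up to reflection, $v_0$ is $z$, $y$ or $v$.

| $v_0$ | $d(v_0),\dots,d(v_4)$ | $n_0,\dots,n_4$ | $n_0+\sum n_in_{i+1}$ | $\sum n_in_{i+2}$ |
|---|---|---|---|---|
| $z$ | 7, 8, 7, 7, 8 | 4, 3, 4, 4, 3 | 68 | 65 |
| $y$ | 7, 8, 7, 8, 7 | 3, 3, 5, 4, 3 | 68 | 63 |
| $v$ | 8, 7, 8, 7, 7 | 3, 4, 4, 4, 3 | 68 | 64 |

The set $V_1\cup V_4\cup\{w\}=N(v_0)$ is a clique, so $N(w)\subseteq V_0\cup V_2\cup V_3$. Put $x_i=|N(w)\cap V_i|$. No $H$-edge joins two vertices of $N(w)$, so at least $x_2x_3$ pairs between $V_2$ and $V_3$ are not $H$-edges. Hence
$$69\le e(H)\le\sum_i n_in_{i+1}-x_2x_3+(n_0+x_2+x_3)=69-(x_2-1)(x_3-1).$$
It follows that $x_2\le1$ or $x_3\le1$.

The ring $(V_0,V_2,V_4,V_1,V_3)$ has at least 63 edges. We enlarge it by the vertex $w$.

- If $x_2\le1$, adding $w$ to $V_4$ adds $n_1+n_2-x_2\ge6$ edges.
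- If $x_3\le1$, adding $w$ to $V_1$ adds $n_4+n_3-x_3\ge6$ edges.

Either way we obtain a ring with at least 69 edges, contrary to (1). ∎

## 5. Eighteen vertices with a universal vertex

A vertex is *universal* if it is $G$-adjacent to all other vertices.

**Proposition 4.** *If $n=18$, then $G$ has no universal vertex.*

*Proof.* Suppose $u$ is universal, and so isolated in $H$. Cliques avoiding $u$ have at most 7 vertices, so $d(v)\le7$ for all $v$. For $v\ne u$, call $7-d(v)$ the *deficit* of $v$. By (F1), $e(H)\ge153-96=57$, so the deficits sum to at most $7\cdot17-2\cdot57=5$.

Hence some vertex $a$ has $d(a)=7$, and one of its seven $H$-neighbors, say $b$, has $d(b)=7$. The sets $A=N(b)$ and $B=N(a)$ are disjoint 7-cliques. Let $R=\{r_1,r_2,r_3\}$ be the set of the remaining vertices other than $u$.

*The graph $H$ has a matching of $R$ into $A$.* Otherwise, by Hall's theorem [6], some $U\subseteq R$ has a set $U'$ of $H$-neighbors in $A$ with $|U'|<|U|$. The set $(A\setminus U')\cup U$ has at least 8 vertices and avoids $u$, so it is not a clique. Thus $U$ contains an $H$-edge $xy$. Each of $x,y$ has an $H$-neighbor in the 7-clique $A$, and these neighbors are distinct. So $|U'|=2$ and $U=R$.

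Now $R$ spans at most two $H$-edges. Each vertex of $U'$ has at most two $H$-neighbors in $R$, since it cannot have both $x$ and $y$. So at most six $H$-edges avoid $B$, and $e(H)\le7\cdot7+6<57$, a contradiction.

By symmetry, $H$ also has a matching of $R$ into $B$. The two matchings give three disjoint paths $a_ir_ib_i$ in $H$, with $a_i\in A$ and $b_i\in B$. One of them has total deficit at most 1. Since $a$ and $b$ have no $H$-neighbors in $R$, this path extends to a pentagon $b\,a_i\,r_i\,b_i\,a$ with degree sum at least 34.

Each of the 17 vertices other than $u$ has at most two $H$-neighbors on this pentagon. So each has exactly two, and the degree sum is exactly 34. Label the pentagon so that $d(v_0)=6$ and the other degrees are 7. The equations $n_{i-1}+n_{i+1}=d(v_i)$ give
$$(n_0,\dots,n_4)=(3,3,4,4,3).$$
The ring $(V_0\cup\{u\},V_2,V_4,V_1,V_3)$ has sets of sizes $4,4,3,3,4$, and consecutive sets are completely joined in $G$. It has $16+12+9+12+16=65$ edges, whereas (1) allows only 64. ∎

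## 6. Proof of the theorem

Let $G$ be a counterexample to 9-colorability with the fewest vertices. Then $\chi(G)=10$ and $\chi(G-v)=9$ for every $v$.

Color classes have at most two vertices, and those of size two form a matching of $H$. So $\chi(G)=n-\nu(H)$, and similarly for $G-v$. Hence
$$\nu(H-v)=\nu(H)=n-10\quad\text{for every } v.$$
Let $H$ have $r+1$ components. Applying (F4) to each of them gives $n=2(n-10)+r+1$, that is,
$$n=19-r.$$

For any vertex $v$, the set $N(v)$ together with one vertex from each of the other $r$ components is a clique. Hence $d(v)\le8-r$. In particular $r\le8$, and every vertex has $G$-degree $18-r-d(v)\ge10$.

By (F1), $2e(G)\le12n-24<11n$. So some vertex $v$ has $G$-degree exactly 10, which means $d(v)=8-r$. None of the other $r$ components contains two $G$-adjacent vertices, since that would give a 9-clique. Each of them is therefore complete in $H$. It is also triangle-free, and of odd order by (F4), so it is a single vertex.

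These $r$ vertices are universal. Summing the degrees in $G$ gives
$$r(18-r)+10(19-2r)\le 2e(G)\le12(19-r)-24,$$
which simplifies to $(r-5)^2\ge11$. Since $0\le r\le8$, we have $r\le1$.

If $r=0$, then $n=19$, contrary to Proposition 3. If $r=1$, then $n=18$ and $G$ has a universal vertex, contrary to Proposition 4. So no counterexample exists.

Finally, nine color classes of size at most two cover at most 18 vertices. ∎
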